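\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Db}{{\mathcal D}^b}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lo}{\otimes^{L}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tE}{\widetilde E}
\newcommand{\tN}{\widetilde N}
\newcommand{\tP}{\widetilde P}

\begin{document}

\title{Special matchings and hidden symmetries of category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Translation and Zuckerman functors give rise to derived
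autoequivalences of category $\cO$ that shift some simple modules by
two and fix the projective covers of the others. We classify all graded
autoequivalences of this kind, for the principal block and for its
truncation to any lower Bruhat interval. They correspond to the special
matchings of Brenti, Caselli and Marietti, and on the principal block
they are permuted by Koszul duality. As an application we show that
twisting and shuffling functors do not generate the derived symmetries
of $\cO$: in types $B_2$ and $G_2$, together with shifts and exact
autoequivalences, they generate a subgroup of infinite index.
\end{abstract}

\maketitle

\section{\bf Introduction}

\noindent
Beilinson, Ginzburg and Soergel [3] showed that the principal block of
category $\cO$ is governed by a Koszul algebra isomorphic to its own
dual. Ryom-Hansen [17] proved that this duality interchanges translation
and Zuckerman functors, as Bernstein, Frenkel and Khovanov [4] had
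predicted. Each of the two families produces an action of the braid
group on the derived category, by shuffling and by twisting functors
respectively, and these actions are Koszul dual as well [13]. Such a
pair of commuting actions later became part of the definition of
symplectic duality [5].

\medskip

This leaves open what singles out the two families, and whether they
account for all derived symmetries of $\cO$. Simpler cases suggest that
they do. For instance, the derived Picard group of a preprojective
algebra of Dynkin type is described by a braid group and automorphisms
[15].

\medskip

In this paper we show that the right index set for such symmetries is
larger. The square of a twisting or shuffling functor shifts certain
simple modules by $[2]$ and fixes the projective covers of the remaining
ones. We determine all graded autoequivalences with this property, for
every semisimple Lie algebra and for the truncation of $\cO$ to every
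Bruhat interval $[e,w]$. They correspond exactly to the \emph{special
matchings} of $[e,w]$. These were introduced in the study of the
combinatorial invariance of Kazhdan--Lusztig polynomials, and have been
classified in [7]. Brenti, Caselli and Marietti [6] proved that a special
matching may replace a simple reflection in the Kazhdan--Lusztig
recursions, and our functor lifts the square of their Hecke operator.
Left and right multiplication by a simple reflection give back twisting
and shuffling. For the whole principal block, Koszul duality permutes
all these functors, extending the duality of [17] and [13].

\medskip

We then apply the construction to the principal blocks of types $B_2$
and $G_2$. We obtain derived autoequivalences no nonzero power of which
is a product of twisting functors, shuffling functors, shifts and exact
autoequivalences. So the second question above has a negative answer.

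\medskip

Our functor is defined by an idempotent ideal in a deformation of the
algebra. This idea comes from the noncommutative twists of Donovan and
Wemyss [9], and from the observation of Huybrechts and Thomas [10] that
a $\mathbb P$-twist becomes a spherical twist after deformation. See
also [12] for shuffling functors as spherical twists. The difficulty
here is that a general special matching comes with no Levi subalgebra,
no wall and no $\mathbb P^1$-fibration. We use Koszul duality in their
place.

\section{\bf Preliminaries}

\noindent
Let $\mathfrak g$ be a complex semisimple Lie algebra with Cartan
subalgebra $\mathfrak h$ and Weyl group $W$. We write $\ell$ for the
length, $w_0$ for the longest element, and $x\lessdot y$ if $y$ covers
$x$ in the Bruhat order. Let $\cO$ be the principal block. Let $L_z$,
$\Delta_z$ and $\nabla_z$ be the simple, Verma and dual Verma modules of
highest weight $z\cdot 0$, and $P_z$ and $I_z$ the projective cover and
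injective hull of $L_z$. Thus $\Delta_e=P_e$ and
$\Delta_{w_0}=L_{w_0}$.

\medskip

We identify $\cO$ with the left modules over
$A=\End(\bigoplus_z P_z)^{op}$, with its Koszul grading and primitive
idempotents $f_z$. Until Section 5 all modules are finitely generated
and graded, $V\sh1_i=V_{i-1}$, and $\Hom$ and $\Ext$ include all
internal degrees. We write $\Db$ for the bounded derived category, and
all functors are $\C$-linear.

\medskip

For $w\in W$ put $A_w=\bigoplus_{x,y\le w}f_xAf_y$, so that
$A_{w_0}=A$. This is a quasi-hereditary algebra [8] with a duality
fixing the simple modules. We keep the names $L_z,\Delta_z,P_z$ for the
truncated modules, $z\le w$. Induction $\Db(A_w)\to\Db(A)$ is fully
faithful and takes $\Delta_z$ to $\Delta_z$. As in $\cO$, a nonzero map
between Verma modules is injective. In the Grothendieck group of $A_w$,
where $v$ acts as $\sh1$, we have
\begin{equation}\label{kl}
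[P_y]=\sum_z h_{z,y}[\Delta_z],\qquad
[\Delta_z]=\sum_y h_{z,y}[L_y].
\end{equation}
Here the $h_{z,y}$ are the Kazhdan--Lusztig polynomials, normalized as
follows. They vanish unless $z\le y$, we have $h_{y,y}=1$, and for $z<y$
the polynomial $h_{z,y}$ lies in $v\mathbb N[v]$ and has leading term
$v^{\ell(y)-\ell(z)}$. For $z<y$ let $\mu(z,y)=\mu(y,z)$ be the
coefficient of $v$ in $h_{z,y}$, and let $\mu$ vanish on incomparable
pairs. By the inversion formula [11], at $v=1$ the coefficient of
$[\Delta_z]$ in $[L_x]$ is nonzero exactly for $x\le z\le w$, and its
sign is then $(-1)^{\ell(z)-\ell(x)}$.

\medskip

Put $z^*=z^{-1}w_0$. The Koszul duality functor [3, 18], see also [17],
is an autoequivalence $D$ of $\Db(A)$ with
\begin{equation}\label{koszul}
\begin{gathered}
D(V\sh1)\cong D(V)[-1]\sh{-1},\\
DL_z\cong P_{z^*},\qquad D\nabla_z\cong\Delta_{z^*},\qquad
DI_z\cong L_{z^*}.
\end{gathered}
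\end{equation}

For a simple reflection $s$, let $T_s$ be the derived twisting functor.
On projectives it is the kernel of the map from the identity to the
Zuckerman truncation. In other words, $T_sP$ is the trace in $P$ of the
$P_y$ with $sy<y$. The derived shuffling functor $C_s$ is the cone of the
map from the identity to translation through the $s$-wall. We need the
following facts [1, 13, 14]. The $T_s$ and the $C_s$ are autoequivalences
of $\Db(A)$. Each family satisfies the braid relations, and the two
families commute. Up to grading shifts,
\[
T_s\Delta_e\cong\Delta_s\cong C_s\Delta_e,\qquad
T_{w_0}\Delta_z\cong\nabla_{w_0z}.
\]
With suitable graded lifts, $T_sL_x\cong L_x[1]\sh2$ if $sx>x$, and
$T_sP_y\cong P_y$ if $sy<y$. The same holds for $C_s$, with
multiplication by $s$ on the right. The squares $T_s^2$ and $C_s^2$ are
therefore examples of the following notion.

\begin{Definition}
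Let $X$ be a nonempty proper subset of $[e,w]$. A symmetry of type $X$
is a triangulated autoequivalence $\Theta$ of $\Db(A_w)$, commuting with
$\sh1$, such that
\[
\Theta L_x\cong L_x[2]\sh4\quad(x\in X),\qquad
\Theta P_y\cong P_y\quad(y\notin X).
\]
\end{Definition}

We shall also use the deformation of $A_w$ given by Soergel bimodules
[18, 19]. Let $R=S(\mathfrak h)$, with $\mathfrak h$ in degree $2$. Let
$\Lambda$ be the opposite endomorphism algebra of the sum of the
indecomposable Soergel bimodules indexed by $[e,w]$. It is a graded
$R$-algebra through the right action of $R$. It is free of finite rank
over $R$, and $\Lambda/R_+\Lambda=A_w$. Over the fraction field of $R$ it
becomes semisimple, since Soergel bimodules then split into standard
bimodules. We put $\tP_z=\Lambda f_z$, and denote reduction modulo $R_+$
by a bar.

\begin{Definition}
A special matching of $[e,w]$ is an involution $M$ of this set such that
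$z\lessdot Mz$ or $Mz\lessdot z$ for each $z$, and such that
$u\lessdot z$ and $Mu\ne z$ imply $Mu<Mz$. We call $z$ lower if $z<Mz$
and upper otherwise.
\end{Definition}

Multiplication by a left or right descent of $w$ is an example. For
$w=s_1s_2s_3$ in type $A_3$, inserting or deleting $s_2$ is an example of
another kind.

\medskip

We use two results of [6]. The first is the lifting property: if $y$ is
upper, then $M$ preserves $[e,y]$. To state the second, let $H_z$ be the
standard basis of the Hecke algebra and $\iota$ its bar involution.
Define an operator $c$ on the span of the $H_z$, $z\le w$, by
\[
cH_x=H_{Mx}+vH_x,\qquad cH_{Mx}=v^{-1}cH_x\qquad(x\mbox{ lower}).
\]
By [6, Theorem 7.8], the recursion for the $R$-polynomials holds with
$M$ in place of a simple reflection. This says that
$\iota H_{Mx}=(c-v^{-1})\,\iota H_x$ for all lower $x$. As
$c^2=(v+v^{-1})c$, it follows that $c$ commutes with $\iota$. We record
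a known consequence.

\begin{Lemma}\label{match}
If $x$ is lower and $y$ is upper, then $h_{x,y}=v\,h_{Mx,y}$.
\end{Lemma}

\begin{proof}
We show by induction on $\ell(y)$ that
$\underline H_y=\sum_z h_{z,y}H_z$ lies in the span of the elements
$H_{Mx}+vH_x$. The element
\[
c\,\underline H_{My}=\sum_{x\ \mathrm{lower}}
(h_{x,My}+v^{-1}h_{Mx,My})\,(H_{Mx}+vH_x)
\]
is fixed by $\iota$. Only terms with $Mx\le y$ occur. The coefficients
lie in $\Z[v]$, and the one for $x=My$ is $1$. Subtracting integer
multiples of the $\underline H_{Mx}$ with $Mx<y$, we remove the constant
terms of the other coefficients. The result is $\underline H_y$, by the
characterization of the Kazhdan--Lusztig basis.
\end{proof}

\section{\bf The symmetry of a special matching}

\noindent
Fix a special matching $M$ of $[e,w]$. Let $f$ be the sum of the $f_y$
over all upper $y$, and put
\[
J=\Lambda f\Lambda,\qquad \Gamma=\Lambda/J.
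\]
The aim of this section is to show that $J$ is a tilting bimodule. We
first cut $\Lambda$ into layers of type $\mathfrak{sl}_2$, one for each
matched pair.

\medskip

Number the matched pairs $x_i\lessdot y_i$, $1\le i\le n$, by
nondecreasing length. By the lifting property, the union of the first
$i$ pairs is closed downwards in the Bruhat order. Put
$g_i=f_{x_i}+f_{y_i}$ and
\[
\begin{gathered}
\Lambda^i=\Lambda/\Lambda(g_1+\dots+g_{i-1})\Lambda,\\
U_i=\Lambda^ig_i,\qquad U_i'=g_i\Lambda^i,\qquad K_i=g_i\Lambda^ig_i .
\end{gathered}
\]

\begin{Lemma}\label{layers}
{\rm (a)} The algebra $\Lambda^i$ is free over $R$ and has finite global
dimension. The modules $U_i$ and $U_i'$ are projective over $K_i$, and
multiplication identifies $U_i\otimes_{K_i}U_i'$ with the kernel of
$\Lambda^i\to\Lambda^{i+1}$.

{\rm (b)} The complex $U_j'\Lo_\Lambda U_i$ is $K_j$ for $i=j$ and zero
otherwise.

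{\rm (c)} Write $x=x_i$ and $y=y_i$. Then $K_i$ has an $R$-basis
$f_x,f_y,a,b,ab$, where $a\in f_yK_if_x$ and $b\in f_xK_if_y$ have degree
$1$. Moreover $ba=\alpha f_x$ for some nonzero $\alpha\in\mathfrak h$.
\end{Lemma}

\begin{proof}
We first work modulo $R_+$. The algebra $\overline{\Lambda^i}$ is a
quasi-hereditary quotient of $A_w$. Hence multiplication embeds
$\overline U_i\otimes_{\overline K_i}\overline{U_i'}$ into it, and
$\overline U_if_x=\Delta_x$. The module $E_i=\overline U_if_y$ is a
nonsplit extension
\begin{equation}\label{E}
0\to\Delta_x\sh1\to E_i\to\Delta_y\to0 .
\end{equation}
By (\ref{kl}), $\overline K_i$ has a basis as in (c), with $ba=0$. Its
two simple modules have the projective resolutions
\[
\overline K_if_x\stackrel{\cdot b}{\longrightarrow}\overline K_if_y
\qquad\mbox{and}\qquad
\overline K_if_x\stackrel{\cdot b}{\longrightarrow}\overline K_if_y
\stackrel{\cdot a}{\longrightarrow}\overline K_if_x .
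\]
These remain resolutions after tensoring with $\overline U_i$, by
(\ref{E}) and the injectivity of $\Delta_y\sh1\to\Delta_x$. So
$\overline U_i$ is projective over $\overline K_i$, and by duality so is
$\overline{U_i'}$.

Suppose by induction that $\Lambda^i$ is free over $R$. It then has
finite global dimension, since its reduction has. The modules $U_i$ and
$U_i'$ are free over $R$ with projective reductions, so they are
projective over $K_i$. Thus multiplication
$U_i\otimes_{K_i}U_i'\to\Lambda^i$ is a map of graded free $R$-modules
that is injective modulo $R_+$. It is therefore injective with free
cokernel. This proves (a).

The kernel of $\Lambda^i\to\Lambda^{i+1}$ is an idempotent ideal which
is projective on both sides. Hence $\Tor$ between $\Lambda^i$-modules may
be computed over $\Lambda^i$ instead of $\Lambda$. Over
$\Lambda^{\min(i,j)}$ one of $U_j'$ and $U_i$ is projective, and (b)
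follows.

For (c), lift the basis of $\overline K_i$. As $f_xK_if_x=Rf_x$, we have
$ba=\alpha f_x$ with $\alpha$ of degree $2$. If $\alpha$ were zero, $a$
would generate a nilpotent ideal. This is impossible, because $K_i$ is
semisimple over the fraction field of $R$.
\end{proof}

Let $S_i=K_if_x/K_ia$, which is $R/\alpha R$ as an $R$-module. The basis
in (c) shows that
\begin{equation}\label{rankone}
0\to K_if_x\sh4\stackrel{\cdot b}{\longrightarrow}K_if_y\sh3
\stackrel{\cdot(ab-\alpha)}{\longrightarrow}K_if_y\sh1
\stackrel{\cdot a}{\longrightarrow}K_if_x\to S_i\to0
\end{equation}
is exact. Put $\tD_i=U_if_{x_i}$, $\tE_i=U_if_{y_i}$ and
$\tN_i=U_i\otimes_{K_i}S_i$. Tensoring (\ref{rankone}) with $U_i$, we
get exact sequences
\begin{equation}\label{Q}
\begin{gathered}
0\to Q_i\to\tD_i\to\tN_i\to0,\\
0\to\tD_i\sh4\to\tE_i\sh3\to\tE_i\sh1\to Q_i\to0 .
\end{gathered}
\end{equation}
The module $\tN_i$ is free over $R/\alpha R$, and its reduction is
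$N_i=\Delta_{x_i}/\Delta_{y_i}\sh1$. By Lemma \ref{match} we have
$fN_i=0$. Hence $f\tN_i=0$ by Nakayama's lemma.

\medskip

By Lemma \ref{layers}(a), every projective $\Lambda^j$-module is filtered
by shifts of the $\tD_l$ and $\tE_l$ with $l\ge j$. We can read off the
multiplicities from (\ref{kl}). For $\tP_{x_i}$ and $\tP_{y_i}$, the top
subquotient is $\tD_i$ and $\tE_i$ respectively, and all other
subquotients have $l<i$. In $\tP_{y_i}$ no $\tD_l$ occurs, by Lemma
\ref{match}. Call a projective module \emph{upper} if it is a sum of
shifts of $\tP_y$, or of $P_y$, with $y$ upper. By induction on $i$, each
$\tE_i$ has a finite resolution by upper projectives, and so has each
$E_i$. Therefore
\begin{equation}\label{easy}
\Gamma\Lo_\Lambda\tE_i=0,\qquad
\Ext^\bullet_{A_w}(E_i,N_j)=0\qquad\mbox{for all }i,j.
\end{equation}
We also need the vanishing of $\Ext$ in the opposite direction. This is
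where Koszul duality enters.

\begin{Lemma}\label{hard}
We have $\Ext^\bullet_\Lambda(\tN_i,\tE_j)=0$ for all $i$ and $j$.
\end{Lemma}

\begin{proof}
We first show that $\Ext^\bullet_{A_w}(N_i,E_j)=0$, working inside
$\Db(A)$. Let $x\lessdot y$ be the $i$-th pair. The sequence (\ref{E}) is
a projective resolution over $\overline{\Lambda^i}$. It shows that
$\Ext^\bullet(\Delta_y,\Delta_x)$ has a basis of two homogeneous
morphisms
\[
\Delta_y\sh1\to\Delta_x,\qquad \Delta_y[-1]\sh{-1}\to\Delta_x .
\]
Their cones are $N_i$ and $E_i\sh{-1}$.

Following [2], consider $\kappa=D\circ T_{w_0}$. Up to shifts it takes
$\Delta_z$ to $\Delta_{z^{-1}}$. The map $z\mapsto M(z^{-1})^{-1}$ is a
special matching of $[e,w^{-1}]$. Let $N_i'$ and $E_i'$ be the objects
attached to its pair $x_i^{-1}\lessdot y_i^{-1}$. By (\ref{koszul}),
$\kappa$ reverses internal degrees. So it takes the first of the two
morphisms for $x_i\lessdot y_i$ to the second one for
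$x_i^{-1}\lessdot y_i^{-1}$, and vice versa. Up to shifts we get
$\kappa N_i\cong E_i'$ and $\kappa E_j\cong N_j'$. The claim now follows
from (\ref{easy}) for the matching of $[e,w^{-1}]$.

The cohomology modules of
$\tN_i\Lo_R\C=\overline U_i\otimes_{\overline K_i}(S_i\Lo_R\C)$ are
shifts of $N_i$. Hence
\[
\RHom_\Lambda(\tN_i,\tE_j)\Lo_R\C
=\RHom_{A_w}(\tN_i\Lo_R\C,\,E_j)=0 ,
\]
and we conclude by Nakayama's lemma.
\end{proof}

\begin{Lemma}\label{tor}
The left module $\Gamma$ is filtered by shifts of the $\tN_j$. For $x$
lower, $\Tor^\Lambda_k(\Gamma,\Gamma f_x)$ vanishes unless $k=0$ or
$k=3$. For $k=3$ it has the same graded composition multiplicities as
$\Gamma f_x\sh4$.
\end{Lemma}

\begin{proof}
We prove by induction on $i$ that $\Gamma\Lo_\Lambda\tD_i=\tN_i$. By
(\ref{Q}) and (\ref{easy}),
\begin{equation}\label{period}
\Gamma\Lo_\Lambda Q_i\cong(\Gamma\Lo_\Lambda\tD_i)[2]\sh4 .
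\end{equation}
In particular $\Gamma\otimes Q_i=0$ and $\Tor_1(\Gamma,Q_i)=0$. The
former gives $\Gamma\otimes\tD_i=\tN_i$.

Write $P=\tP_{x_i}$, and let $\Omega\subset P'\subset P$ be the preimages
of $0\subset Q_i\subset\tD_i$. By induction and (\ref{easy}),
$\Tor_k(\Gamma,\Omega)=0$ for $k>0$. So $\Tor_k(\Gamma,\tD_i)$ is zero
for $k\ge2$, and for $k=1$ it is $(\Omega\cap JP)/J\Omega$. Since $J$
kills $P/P'=\tN_i$ and $J^2=J$, we have $JP=JP'$. Since
$\Tor_1(\Gamma,Q_i)=0$, we have $\Omega\cap JP'=J\Omega$. This completes
the induction.

Tensoring the filtration of $\tP_x$ with $\Gamma$ now gives a filtration
of $\Gamma f_x$ by shifts of the $\tN_j$. By (\ref{Q}) and
(\ref{period}), $\Tor_k(\Gamma,\tN_j)$ is $\tN_j$ for $k=0$, is
$\tN_j\sh4$ for $k=3$, and vanishes otherwise. The long exact sequences
give the rest.
\end{proof}

Lemmas \ref{hard} and \ref{tor} together show that
\begin{equation}\label{perp}
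\Ext^\bullet_\Lambda(\Gamma,\tE_j)=0,\qquad
\Ext^\bullet_\Lambda(\Gamma,\tP_y)=0\quad(y\mbox{ upper}).
\end{equation}
Lemma \ref{tor} also shows that $\Gamma$ is a torsion $R$-module of
projective dimension one. Hence $J$ is free over $R$.

\begin{Lemma}\label{pd}
The left $\Lambda$-module $\Gamma$ has projective dimension at most $3$,
and $\Ext^k_\Lambda(\Gamma,\Lambda)=0$ for $k\le2$.
\end{Lemma}

\begin{proof}
By (\ref{Q}) and (\ref{perp}) we have, up to a grading shift,
\[
\Ext^k(\Gamma,\tD_j)\cong\Ext^{k-2}(\Gamma,Q_j).
\]
This vanishes for $k\le2$, since $\Gamma$ is torsion over $R$ and $Q_j$
is torsion free. As $\Lambda$ is filtered by shifts of the $\tD_j$ and
$\tE_j$, the second statement follows. It also vanishes for $k=4$. Indeed
there is an exact sequence
\[
\Ext^1(\Gamma,\tN_j)\to\Ext^2(\Gamma,Q_j)\to\Ext^2(\Gamma,\tD_j)=0,
\]
whose first term is a quotient of $\Hom(J,\tN_j)=0$.

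We now prove, by descending induction on $j$, that $\Ext^k(\Gamma,V)=0$
for all $k\ge4$ and all $\Lambda^j$-modules $V$. The case $j=n+1$ is
trivial, and the case $j=1$ is what we want. Since $\Lambda^j$ has finite
global dimension, we may assume that $V$ is projective over $\Lambda^j$.
By induction and (\ref{perp}), we may even assume that $V=\tD_j$, and by
the above that $k\ge5$.

Put $V'=\Hom_{K_j}(U_j',K_jf_{x_j})$. The natural map $\tD_j\to V'$ is an
isomorphism after multiplication by $g_j$. Its kernel and cokernel are
therefore $\Lambda^{j+1}$-modules, to which the induction hypothesis
applies. Moreover
\[
\RHom_\Lambda(\Gamma,V')
=\RHom_{K_j}(U_j'\Lo_\Lambda\Gamma,\,K_jf_{x_j}).
\]
By Lemmas \ref{layers}(b) and \ref{tor}, $U_j'\Lo_\Lambda\Gamma$ is a
module filtered by shifts of $S_j$. By (\ref{rankone}) it has projective
dimension at most $3$. So $\Ext^{\ge4}(\Gamma,-)$ vanishes on $V'$ and on
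the kernel and cokernel of $\tD_j\to V'$. Hence $\Ext^{\ge5}(\Gamma,-)$
vanishes on the image of this map, and then on $\tD_j$.
\end{proof}

\begin{Lemma}\label{res}
For $y$ upper we have $Jf_y=\tP_y$. For $x$ lower there is an exact
sequence
\[
0\to\tP_x\sh4\to F_2\to F_1\to Jf_x\to0
\]
in which $F_1$ and $F_2$ are upper projectives.
\end{Lemma}

\begin{proof}
The first statement is clear. By Lemma \ref{pd}, $\Gamma f_x$ has a
minimal projective resolution
\[
0\to F_3\to F_2\to F_1\to\tP_x\to\Gamma f_x\to0 .
\]
The module $F_1$ is upper by the definition of $J$, so
$\Gamma\otimes F_1=0$. As $\Tor_2(\Gamma,\Gamma f_x)=0$, the map
$\Gamma\otimes F_3\to\Gamma\otimes F_2$ is onto. By minimality its target
is zero, so $F_2$ is upper as well.

It follows that $\Gamma\otimes F_3=\Tor_3(\Gamma,\Gamma f_x)$. By Lemma
\ref{tor}, this projective $\Gamma$-module has the same graded
multiplicities as $\Gamma f_x\sh4$. Looking at the lowest degree, we see
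that it has $\Gamma f_x\sh4$ as a summand, and so the two are equal.
Finally $F_3$ has no upper summand $\tP_y\sh d$, since by minimality that
would give $\Ext^3(\Gamma,\tP_y)\neq0$, contradicting (\ref{perp}). Hence
$F_3\cong\tP_x\sh4$.
\end{proof}

We can now check that $J$ is tilting. For $k\ge1$ we have
$\Ext^k(J,V)=\Ext^{k+1}(\Gamma,V)$. For $V=Jf_y$ with $y$ upper, this is
zero by (\ref{perp}). For $V=Jf_x$ with $x$ lower, Lemma \ref{res} and
(\ref{perp}) identify it with a shift of $\Ext^{k+3}(\Gamma,\tP_x)$,
which is zero by Lemma \ref{pd}. Furthermore
\[
\Hom(J,J)=\Hom(J,\Lambda)=\Lambda,
\]
acting by right multiplication. Here the first equality holds because
$J^2=J$, and the second by Lemma \ref{pd}. Since $J$ is free over $R$, we
deduce
\[
\RHom_{A_w}(\overline J,\overline J)=\RHom_\Lambda(J,J)\Lo_R\C=A_w .
\]
The sequences of Lemma \ref{res} stay exact modulo $R_+$. They show that
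the summands of $\overline J$ generate $\Db(A_w)$. Thus $\overline J$ is
a two-sided tilting module, and by [16]
\[
\Theta_M=\overline J\Lo_{A_w}-
\]
is an autoequivalence, both with and without gradings.

\medskip

Clearly $\Theta_MP_y=P_y$ for $y$ upper. For $x$ lower, Lemma \ref{res}
gives
\[
\Theta_M^{-1}L_x=\RHom(\overline J,L_x)=L_x[-2]\sh{-4}.
\]
Finally, (\ref{easy}) and the proof of Lemma \ref{tor} give
$J\Lo_\Lambda\tE_i=\tE_i$ and $J\Lo_\Lambda\tD_i=Q_i$. Reducing these and
(\ref{Q}) modulo $R_+$, we see that $\Theta_M$ maps $\Delta_{x_i}$ and
$E_i$ into the thick subcategory that they generate. We have proved the
following.

\begin{Thm}\label{exist}
Let $M$ be a special matching of $[e,w]$, and let $X$ be its set of lower
elements. Then $\Theta_M$ is a symmetry of type $X$. It is given by a
two-sided tilting module, and it maps $\thick(\Delta_z,\Delta_{Mz})$ into
itself for every $z\le w$.
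\end{Thm}

\section{\bf Classification and Koszul duality}

\noindent
We now show that there are no other symmetries. First, the type of a
symmetry essentially determines it.

\begin{Lemma}\label{unique}
Two symmetries of the same type differ by an autoequivalence that is
exact for the standard $t$-structure and fixes every simple module.
\end{Lemma}

\begin{proof}
Their quotient fixes $L_x$ for $x\in X$ and $P_y$ for $y\notin X$. A
complex $V$ has no cohomology in positive degrees if and only if
$\Hom(P_y,V[k])=0$ and $\Hom(V[k],L_x)=0$ for all $k>0$, $y\notin X$ and
$x\in X$; this is seen by considering its top cohomology. So the quotient
and its inverse are right exact, hence exact. Since it fixes the $P_y$,
it also fixes their heads.
\end{proof}

\begin{Lemma}\label{converse}
If there is a symmetry of type $X$, then $X$ is the set of lower elements
of a special matching.
\end{Lemma}

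\begin{proof}
Let $Y$ be the complement of $X$. We work in the Grothendieck group and
omit the brackets. Let $(\ ,\ )$ be the symmetric bilinear form for which
the $\Delta_z$ are orthonormal. By (\ref{kl}) the $P_z$ and the $L_z$ are
dual bases. The Gram matrix $G$ of the $P_y$, $y\in Y$, is congruent to
$1$ modulo $v$ and is positive definite at $v=\pm1$. Over $\mathbb Q(v)$,
let $\pi$ be the orthogonal projection onto their span. Its kernel is
spanned by the $L_x$, $x\in X$, and it has no pole at $v=\pm1$. The
symmetry acts as $v^4+(1-v^4)\pi$. Hence $(v+v^{-1})\pi$ has entries in
$\Z[v,v^{-1}]$.

Let $\iota$ be the involution that inverts $v$ and fixes all $P_z$. The
graded Euler form is $(\iota V,V')$, and the symmetry preserves it. This
forces $(\iota L_x,P_y)=0$ for $x\in X$ and $y\in Y$. So $\iota$
preserves the kernel and the image of $\pi$, and commutes with $\pi$. For
$x\in X$ write
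\[
(v+v^{-1})\,\pi P_x=\sum_{y\in Y}m_yP_y .
\]
The $m_y$ are Laurent polynomials invariant under $v\mapsto v^{-1}$. On
the other hand, they are obtained by applying $(v+v^{-1})G^{-1}$ to the
vector with entries $(P_y,P_x)\equiv\mu(x,y)v \bmod v^2$. Thus
$m_y\in\mu(x,y)+v\Z[[v]]$, and so $m_y=\mu(x,y)$.

Now put $v=1$ and $\sigma=2\pi-1$. This is an orthogonal involution with
integer entries. So $\sigma\Delta_z=\pm\Delta_{Mz}$ for an involution $M$
of $[e,w]$. For $x\in X$ and $y\in Y$ we have $\sigma P_y=P_y$,
$\sigma L_x=-L_x$ and
\begin{equation}\label{wgraph}
P_x+\sigma P_x=\sum_{y\in Y}\mu(x,y)P_y .
\end{equation}
The first equation shows that $M$ preserves $[e,y]$, and that all signs
on this interval are $+$. The second shows that $M$ preserves $[x,w]$. We
proceed in four steps.

\smallskip
{\it The element $w$ lies in $Y$.} Otherwise take $y$ maximal in $Y$, and
$x$ covering $y$. The coefficient of $\Delta_y$ in (\ref{wgraph}) is at
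least $2$ on the left and is $1$ on the right, a contradiction. So all
signs are $+$, and $\sigma L_x=-L_x$ implies that $M$ has no fixed point
in $[x,w]$ for $x\in X$.

\smallskip
{\it If $x\in X$, then $Mx\in Y$ and $x\lessdot Mx$.} We know that
$Mx>x$. Comparing the coefficients of $\Delta_x$ in (\ref{wgraph}) gives
$1=\sum_{y\in Y}\mu(x,y)h_{x,y}(1)$. So there is a $y\in Y$ with
$h_{x,y}=v$, that is $x\lessdot y$. Then $x<Mx\le y$, and $Mx=y$.

\smallskip
{\it The element $e$ lies in $X$.} Let $x$ be minimal in $X$. As $M$
preserves $[e,z]$ for every $z<x$, it fixes all such $z$. So the left
side of (\ref{wgraph}) is supported on $[e,x]\cup\{Mx\}$, while the
support of the right side contains $[e,Mx]$. If there were a
$z\lessdot x$, the interval $[z,Mx]$ of length two would have a middle
element other than $x$. This is impossible, so $x=e$.

It follows that $M$ has no fixed points. So the $(-1)$-eigenspace of
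$\sigma$, which has dimension $|X|$, has half the total dimension. Hence
$M$ interchanges $X$ and $Y$.

\smallskip
{\it The matching $M$ is special.} Let $u\lessdot z$ with $Mu\ne z$. The
case $u\in X$, $z\in Y$ cannot occur, since it would give $Mu\le z$ and so
$Mu=z$. If $u\in Y$ and $z\in X$, then $Mu<u<z<Mz$. If both lie in $X$,
then $Mu<Mz$ because $M$ preserves $[e,Mz]$. If both lie in $Y$, then
$Mu<Mz$ because $M$ preserves $[Mu,w]$.
\end{proof}

A special matching is determined by its lower elements: by the lifting
property, $Mx$ is the only upper element covering a lower element $x$.

\medskip

Now let $w=w_0$. The bijection $z\mapsto z^*$ reverses the Bruhat order,
so $M^*(z^*)=(Mz)^*$ defines a special matching $M^*$ of $W$. Its lower
elements are the $y^*$ with $y$ upper for $M$. For such $y$ the functor
$\Theta_M$ fixes $I_y$, because $I_y$ represents the dual of
$\Hom(P_y,-)$. By (\ref{koszul}), the functor $D\Theta_MD^{-1}$ therefore
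fixes $L_{y^*}$ for $y$ upper, and takes $P_{x^*}$ to
$P_{x^*}[-2]\sh{-4}$ for $x$ lower. After composition with $[2]\sh4$ it
is a symmetry of the same type as $\Theta_{M^*}$. Together with Theorem
\ref{exist} and Lemmas \ref{unique} and \ref{converse}, this gives our
main result.

\begin{Thm}\label{main}
Let $w\in W$. Up to exact autoequivalences fixing the simple modules, the
map $M\mapsto\Theta_M$ is a bijection from the special matchings of
$[e,w]$ to the symmetries of $\Db(A_w)$. For $w=w_0$, and up to the same
ambiguity,
\[
D\circ\Theta_M\circ D^{-1}\cong\Theta_{M^*}[-2]\sh{-4}.
\]
\end{Thm}

If $M$ is left or right multiplication by $s$, then by Lemma \ref{unique}
the functor $\Theta_M$ is $T_s^2$ or $C_s^2$, with the ambiguity just
stated. The operation $M\mapsto M^*$ interchanges left and right
multiplications. So in this case the formula is the duality between
Zuckerman and translation functors, as seen by the squares of twisting
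and shuffling.

\section{\bf Hidden symmetries in types $B_2$ and $G_2$}

\noindent
Let $\mathfrak g$ be of type $B_2$ or $G_2$, with simple reflections $s$
and $t$. Then $m=\ell(w_0)$ is $4$ or $6$. In this section we forget the
gradings. Let $\mathcal G$ be the group of autoequivalences of $\Db(\cO)$
generated by $T_s$, $T_t$, $C_s$, $C_t$, the shift $[1]$, and all
autoequivalences of the abelian category $\cO$.

\medskip

There are two elements of each length $1,\dots,m-1$, and $u<z$ whenever
$\ell(u)<\ell(z)$. Declare one element of each of these lengths to be
lower and the other to be upper, and let $e$ be lower and $w_0$ upper.
Match the lower element of each length with the upper element of the
next length. This matching is special: if $u\lessdot z$ and $Mu\ne z$,
then $\ell(Mu)<\ell(Mz)$. So there are $2^{m-1}$ special matchings, of
which four are multiplications. To see that the others can give
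something new, we must first control the exact autoequivalences.

\begin{Lemma}\label{exact}
An autoequivalence $\varphi$ of $\cO$ either fixes all simple modules, or
permutes them by the automorphism of $W$ that interchanges $s$ and $t$.
\end{Lemma}

\begin{proof}
By [18], the center of $\cO$ is the coinvariant algebra $Z$ of $W$. The
annihilator $\mathfrak a_z\subset Z$ of $P_z$ is that of the
corresponding Soergel module. In rank two all Schubert varieties are
rationally smooth, so this module is cyclic and equals $Z/\mathfrak a_z$.
Hence the $\mathfrak a_z$ are distinct homogeneous ideals.

Write $\varphi P_z\cong P_{\varphi(z)}$. The automorphism of $Z$ induced
by $\varphi$ takes $\mathfrak a_z$ to $\mathfrak a_{\varphi(z)}$. Passing
to the associated graded for the powers of the maximal ideal, we get a
graded automorphism with the same property. It is given by some
$\gamma\in GL(\mathfrak h)$. As $\gamma$ preserves the quadratic relation
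of $Z$, it is a similitude.

The only $\mathfrak a_z$ of colength two are $\mathfrak a_s$ and
$\mathfrak a_t$. They meet $\mathfrak h$ in the fixed lines
$\mathfrak h^s$ and $\mathfrak h^t$, so $\gamma$ permutes these two
lines. They are neither isotropic nor orthogonal. Hence a similitude
that preserves each of them is a scalar, and fixes every
$\mathfrak a_z$. Otherwise $\gamma$ is a scalar multiple of an orthogonal
reflection interchanging them. This reflection conjugates $s$ to $t$, and
so permutes the Soergel modules as stated.
\end{proof}

\begin{Lemma}\label{ringel}
Every $F\in\mathcal G$ satisfies
$F\Delta_{w_0}\cong T_{w_0}F\Delta_e$.
\end{Lemma}

\begin{proof}
For $\beta$ in the braid group put $V_\beta=T_\beta\Delta_e$. For
$r\in\{s,t\}$ we have $T_rV_\beta\cong V_{r\beta}$ and
$C_rV_\beta\cong T_\beta C_r\Delta_e\cong V_{\beta r}$. Let $\varphi$ be
an autoequivalence of $\cO$. Lemma \ref{exact} and the description of
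$T_r$ as a trace give $\varphi T_r\cong T_{\varphi(r)}\varphi$. Hence
$\varphi V_\beta\cong V_{\varphi(\beta)}$.

Since $m$ is even, the positive lift $\delta$ of $w_0$ is central in the
braid group. It is also fixed by the interchange of $s$ and $t$. So all
the above maps of the braid group, and their inverses, commute with
multiplication by $\delta$. Therefore $FV_1\cong V_\beta[d]$ and
$FV_\delta\cong V_{\delta\beta}[d]$ for some $\beta$ and $d$. As
$V_1=\Delta_e$ and $V_\delta=\Delta_{w_0}$, this is the claim.
\end{proof}

\begin{Thm}\label{hidden}
Let $\mathfrak g$ be of type $B_2$ or $G_2$, and let $M$ be a special
matching of $W$ with $Me=s$ and $Mw_0=w_0t$. Then no nonzero power of
$\Theta_M$ lies in $\mathcal G$. In particular, twisting functors,
shuffling functors, shifts and exact autoequivalences generate a subgroup
of infinite index in the derived Picard group of $\cO$.
\end{Thm}

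\begin{proof}
Such matchings exist, because the choices in lengths $1$ and $m-1$ are
independent. Suppose that $F=\Theta_M^k$ lies in $\mathcal G$ for some
$k\ge1$. By Theorem \ref{exist},
\[
F\Delta_e\in\thick(\Delta_e,\Delta_s),\qquad
F\Delta_{w_0}\in\thick(\Delta_{w_0},\Delta_{w_0t}).
\]
The object $T_{w_0}\Delta_s\cong C_s\Delta_{w_0}$ lies in
$\thick(\Delta_{w_0},\Delta_{w_0s})$, since the translation of
$\Delta_{w_0}$ through the $s$-wall is filtered by these two Verma
modules. By Lemma \ref{ringel}, $F\Delta_{w_0}$ lies in this subcategory
too.

Consequently $\Ext^\bullet(F\Delta_{w_0},\nabla_z)=0$ for all $z\ne w_0$,
and the indecomposable object $F\Delta_{w_0}$ is a shift of
$\Delta_{w_0}$. The shift is zero, because $F$ fixes $P_{w_0}$. Now
$x=w_0t$ is lower, so applying $F$ gives
\[
\Ext^1(L_x,\Delta_{w_0})\cong\Ext^{1-2k}(L_x,\Delta_{w_0})=0 .
\]
But $\Delta_x$ is a nonsplit extension of $L_x$ by $\Delta_{w_0}$, a
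contradiction.
\end{proof}

Allowing the interchange of $s$ and $t$, Theorem \ref{hidden} applies to
all four special matchings in type $B_2$ that are not multiplications,
and to sixteen of the thirty-two in type $G_2$.

\medskip

We have not determined the whole derived Picard group, even in these two
cases. Nor do we claim new symmetries of the full principal block in any
other type. Theorem \ref{main} reduces that question, for symmetries in
the sense of Definition 1, to the list of special matchings in [7].

\end{document}
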